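\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Notation}{Notation and Conventions}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kc}{\overline{k}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Cylinders in canonical fibrations of relative dimension two}
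\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawahara determined which Du Val del Pezzo surfaces of Picard rank one over a field of characteristic zero contain a cylinder. We remove both the del Pezzo hypothesis and the hypothesis on the Picard rank. Over any perfect field, we prove that the existence of a cylinder in a projective surface with Du Val singularities is preserved by every step of the minimal model program, and we determine the Du Val Mori conic bundles containing a cylinder. This settles the existence of vertical cylinders for all complex fibrations of relative dimension two with canonical singularities. The invariance fails for log terminal surfaces, already for blow-ups of smooth points.
\end{abstract}

\maketitle

Throughout, $k$ is a perfect field of arbitrary characteristic and $\kc$ is an algebraic closure of $k$.

\section{Introduction}\label{1}

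A {\it cylinder} in a variety over $k$ is a non-empty open subset isomorphic to $\bA^1_k\times Z$ for some variety $Z$. Cylinders govern additive group actions on affine cones (see \cite{KPZ11,CPPZ21}). If a minimal model program (MMP) ends with a Mori fiber space containing a cylinder, then the initial variety contains one too (\cite[Lemma 9]{DK19}). The converse is much less clear, because a contracted divisor may meet every line of a given cylinder. A classification of cylindrical Mori fiber spaces therefore gives, by itself, only a sufficient condition for other varieties.

\begin{defin}[\cite{DK18}]
Let $f:\cX\to\cY$ be a dominant morphism of normal varieties. A cylinder $\bA^1\times Z\subseteq\cX$ is {\it vertical} if the restriction of $f$ to it factors through the projection to $Z$.
\end{defin}

By \cite[Lemma 3]{DK18}, a vertical cylinder exists exactly when the generic fiber contains a cylinder over the function field of $\cY$. By a {\it Du Val surface} we mean a geometrically integral projective surface $S$ over $k$ such that $S_{\kc}$ has at most Du Val singularities. The generic fiber of a complex projective fibration of relative dimension two with canonical singularities is such a surface. This leads to the following question.

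\begin{prob}\label{prob}
Which Du Val surfaces over $k$ contain a cylinder?
\end{prob}

We first recall the answer for del Pezzo surfaces of Picard rank one. Call a $k$-rational Du Val point {\it pointless} if its exceptional set on the minimal resolution has no $k$-point. Call it {\it split} if it is not of type $A_1$ and all its exceptional curves are defined over $k$. These are the types $A_n^{++}$ and $A_n^-,D_n^-,E_n^-$ of \cite{Saw24}.

\begin{thm}[\cite{DK18,Saw24}]\label{known}
Assume $\operatorname{char}k=0$, and let $S$ be a Du Val del Pezzo surface of degree $d$ with $\rho_k(S)=1$. Then $S$ contains a cylinder if and only if one of the following holds:
\begin{enumerate}
\item $d\ge5$, and $S$ is singular or has a $k$-point.
\item $d\in\{3,4\}$ and $S$ has a $k$-rational singular point which is not a pointless $A_1$.
\item $d=2$ and $S$ has a point of type $A_6$, $A_7$, $D_4$, $D_5$, $D_6$, $E_6$ or $E_7$; or $d=1$ and $S$ has a point of type $A_8$, $D_6$, $D_7$, $D_8$, $E_7$ or $E_8$.
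\item $d\le2$ and $S$ has a point of type $A_{9-2d}$ which is not pointless and whose middle exceptional curve meets no $(-1)$-curve.
\item $d\le2$, $S$ has a split singular point and, if $d=1$, some singular point of $S_{\kc}$ is not of type $A_1$, $A_2$, $A_3$ or $D_4$.
\end{enumerate}
\end{thm}

For smooth surfaces, Sawahara \cite{Saw23} solved Problem \ref{prob} and proved that the answer is a birational invariant. This is no longer so in the presence of singularities, since some complex rational Du Val surfaces contain no cylinder (\cite{CPW16,Bel17}). For singular surfaces of higher Picard rank over non-closed fields, Kim, Lee and Sawahara \cite{KLS25} studied the forms of blow-ups of $\bP(1,1,m)$ at points in general position.

Our first result has no hypothesis on the Picard rank or on $-K_S$. We write $S^\circ$ for the smooth locus of $S$.

\begin{thm}\label{main1}
For a Du Val surface $S$ over $k$, the following are equivalent:
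\begin{enumerate}
\item $S$ contains a cylinder.
\item There is a birational morphism $\bA^1_k\times Z\to S^\circ$ for some curve $Z$.
\item Some MMP for $S$ ends with a Mori fiber space containing a cylinder.
\item Every MMP for $S$ ends with a Mori fiber space containing a cylinder.
\end{enumerate}
\end{thm}

The Mori fiber spaces occurring here are Du Val del Pezzo surfaces of Picard rank one and {\it Mori conic bundles} $\pi:S\to B$, that is, contractions of a $K_S$-negative extremal ray of a Du Val surface onto a curve. For $b\in B(k)$, let $\wS_b$ be the fiber over $b$ of the minimal resolution $\wS$, and let $n_b+1$ be the number of its geometric components. Put $\varepsilon_b=0$ if some component of multiplicity one is defined over $k$, and $\varepsilon_b=1$ otherwise. Set
\[
d_b:=K_S^2+n_b-\varepsilon_b .
\]

\begin{thm}\label{main2}
A Mori conic bundle $\pi:S\to B$ over $k$ contains a cylinder if and only if it satisfies the following condition:
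\begin{enumerate}
\item[(C)] $\pi$ has a section over $k$, or $d_b=8$ for some $b\in B(k)$, or $d_b\ge5$ and $\wS_b(k)\ne\emptyset$ for some $b\in B(k)$.
\end{enumerate}
\end{thm}

The proofs do not use the singular cases of Theorem \ref{known}. Combined with that list, our results answer Problem \ref{prob} completely in characteristic zero. In positive characteristic we do not give an explicit list in Picard rank one and degree at most three.

\begin{cor}\label{cor1}
Let $f:\cX\to\cY$ be a surjective projective morphism of normal complex varieties, with connected fibers and of relative dimension two, where $\cX$ has canonical singularities. Run any MMP for the generic fiber. Then $f$ admits a vertical cylinder if and only if the output is a del Pezzo surface listed in Theorem \ref{known} or a Mori conic bundle satisfying {\rm (C)}.
\end{cor}

We also obtain a converse to \cite[Lemma 9]{DK19}. It applies, for instance, to every canonical threefold which is not rationally connected.

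\begin{cor}\label{cor2}
Let $\cX$ be a complex projective variety with canonical singularities whose maximal rationally connected fibration has relative dimension at most two. If $\cX'$ is obtained from $\cX$ by finitely many steps of a $K_{\cX}$-MMP, then $\cX$ contains a cylinder if and only if $\cX'$ does.
\end{cor}

It is natural to ask whether Theorem \ref{main1} holds for all normal surfaces, or at least for all log terminal ones. It does not.

\begin{thm}\label{main3}
There is a projective surface $S$ over $\bR$, whose geometric singular points are two of type $A_1$ and two of type $\frac13(1,1)$, such that $S$ contains no cylinder but some surface obtained from $S$ by successively blowing up smooth closed points does.
\end{thm}

The article is arranged as follows. After the preliminaries of \S\ref{2}, we construct cylinders in \S\ref{3}. Non-existence is proved by the Noether--Fano method (see \cite{Isk96}), whose use for cylinders goes back to \cite{KPZ11,DK18}. In \S\ref{4} we untwist the base points in the smooth locus by the classical links. The main work is in \S\ref{5}, where we exclude a base point at a singular point although the pencil may have other base points; this completes the proofs of Theorems \ref{main1} and \ref{main2}. Section \ref{6} contains examples and the proof of Theorem \ref{main3}.

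\begin{Notation}
Surfaces and morphisms are defined over $k$ unless otherwise stated. Intersection numbers, multiplicities, components and singular points are considered over $\kc$, and ``conjugate'' refers to the Galois action. We write $\rho_k$ for the Picard rank over $k$ and $\equiv$ for numerical equivalence. An {\it $n$-curve} is a smooth rational curve of self-intersection $n$. The {\it degree} of $S$ is $K_S^2$. On a conic bundle, $F$ is the class of a geometric fiber. Strict transforms often keep their names. We use freely that a smooth conic carrying a divisor of odd degree is isomorphic to $\bP^1_k$.
\end{Notation}

\section{Preliminaries}\label{2}

\subsection{Contractions and adjunction}\label{2-1}

For the cone and contraction theorems for surfaces over $k$ we refer to \cite{Tan18}. The next lemma is a slight extension of a standard fact (cf.\ \cite{Mor85,KM99}).

\begin{lem}\label{contract}
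Let $V\to T$ be a projective birational morphism from a smooth surface to a normal surface. Suppose that the fiber over $x\in T(\kc)$ contains a $(-1)$-curve, and consists of $(-1)$-curves, $(-2)$-curves and at most one $(-3)$-curve. Then $x$ is smooth or Du Val. It is smooth if there is no $(-3)$-curve.
\end{lem}
\begin{proof}
Factor the morphism through the minimal resolution $V_0$ of $T$. Contracting a $(-1)$-curve does not increase the canonical degree of another curve, and decreases it if the two curves meet. Suppose that $x$ is singular. Since the fiber is connected, some curve over $x$ has smaller canonical degree on $V_0$ than on $V$. On $V_0$ these degrees are non-negative, so this curve is the $(-3)$-curve, and all curves of $V_0$ over $x$ have canonical degree zero.
\end{proof}

In particular, a birational contraction of a $K$-negative extremal ray of a Du Val surface contracts curves of anticanonical degree one to smooth points. So the MMP stays among Du Val surfaces and maps smooth loci into smooth loci.

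For a Du Val del Pezzo surface of degree $d$ we have $h^0(-K)=d+1$, and $-K$ is very ample if $d\ge3$. If $d=2$ (resp.\ $d=1$), then $|-K|$ (resp.\ $|-2K|$) defines a finite morphism of degree two onto a plane (resp.\ a quadric cone); see \cite{HW81}. If moreover $\rho_k\ge2$, this morphism is not purely inseparable. It then gives an involution $\iota$ over $k$ such that
\begin{equation}\label{involution}
D+\iota^*D\ \text{ is numerically proportional to $K$ for every divisor $D$.}
\end{equation}

We also need adjunction (\cite[3.35]{Kol13}, \cite[Theorem 5.1]{Tan18}). Let $E$ be an irreducible curve on a normal surface $Y$. The pair $(Y,E)$ is plt along $E$ if and only if $E$ is smooth and, over each singular point $y\in E$, the minimal resolution has a chain of smooth rational curves which $E$ meets transversally once, in an end component. Let $\mu_y\ge2$ be the absolute value of the determinant of this chain, and put $\mu_y=1$ at smooth points. Then $\mu_yE$ is Cartier at $y$, and
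\[
(K_Y+E)|_E=K_E+\Diff_E,\qquad \Diff_E=\sum_y\Big(1-\frac1{\mu_y}\Big)y .
\]
By inversion of adjunction, for an effective $\bQ$-divisor $\Theta$ not containing $E$,
\begin{equation}\label{inversion}
\Theta\cdot E\le 1/\mu_y\quad\Longrightarrow\quad (Y,E+\Theta)\text{ is log canonical at }y .
\end{equation}

\subsection{Fibers of Mori conic bundles}\label{2-2}

Let $\pi:S\to B$ be a Mori conic bundle. A singular geometric fiber of $\wS\to B$ consists of $(-1)$-curves and $(-2)$-curves. It therefore arises from a smooth fiber by blow-ups at points lying on no $(-2)$-curve. By induction it has one of the following types, where $n$ is the number of blow-ups:
\begin{itemize}
\item $\mathrm{I}_n$ $(n\ge1)$: a reduced chain of $n+1$ curves, whose two ends are the $(-1)$-curves.
\item $\mathrm{II}_n$ $(n\ge2)$: $R_1+R_2+2(N_1+\dots+N_{n-1})$, where $N_1,\dots,N_{n-1}$ is a chain, $R_1$ and $R_2$ meet only $N_1$, and $N_{n-1}$ is the only $(-1)$-curve.
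\end{itemize}
We call $n$ the {\it weight} of the fiber. The sum of all weights is $8(1-g(B))-K_S^2$.

Since $\pi$ is extremal, the two ends of a fiber $\mathrm{I}_n$ are conjugate over the residue field of its base point. In particular, a section defined over $k$ meets neither end, and no such section exists if there is a fiber $\mathrm{I}_1$. Moreover, every component $G$ of a singular fiber of $S$ satisfies
\begin{equation}\label{half}
D\cdot G=\tfrac12 D\cdot F\quad\text{for every Galois-invariant class $D$ on $S$.}
\end{equation}

Let the fiber over $b\in B(k)$ be singular. Then $\varepsilon_b=0$ exactly for $\mathrm{I}_n$ with $n$ even and for $\mathrm{II}_n$ with $R_1$ defined over $k$. Also, $\wS_b(k)$ can be empty only for $\mathrm{I}_n$ with $n$ even: for $n$ odd the middle node is a $k$-point, and in $\mathrm{II}_n$ we have $N_{n-1}\simeq\bP^1_k$.

For any $b\in B(k)$ we can blow down $\wS_b$ over $k$ until $1+\varepsilon_b$ components remain. Contracting also the $(-2)$-curves in the other fibers, we get a Mori conic bundle $S_b\to B$ of degree $d_b$. It agrees with $S$ over $B\setminus\{b\}$, and the surface $S_b$ is smooth along the fiber over $b$.

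We have $d_b\ne7$. Otherwise $S_b$ has exactly one singular fiber, of type $\mathrm{I}_1$. Two conjugate sections $\Gamma,\Gamma'$ meeting different components of it would satisfy $-1=(\Gamma-\Gamma')^2=2\Gamma^2-2\Gamma\cdot\Gamma'$, which is absurd.

Consider the following condition on a Du Val surface:
\begin{enumerate}
\item[$(*)$] Every $k$-rational singular point is a pointless $A_1$.
\end{enumerate}

\begin{lem}\label{high}
Let $\pi:S\to B$ be a Mori conic bundle.
\begin{enumerate}
\item If $K_S^2\ge5$ and $S$ is singular, then {\rm (C)} holds.
\item If $K_S^2=4$, then {\rm (C)} fails if and only if $(*)$ holds, $\pi$ has no section, and no fiber over a $k$-point has type $\mathrm{II}$.
\item If $K_S^2=3$, then {\rm (C)} fails if and only if $(*)$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) there is exactly one fiber of weight at least two. It lies over some $b\in B(k)$, and $d_b\ge5$. If $\wS_b(k)=\emptyset$, the fiber is $\mathrm{I}_2$, so $d_b\ge7$ and thus $d_b=8$.

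Let $K_S^2\in\{3,4\}$. If a singular point over $b$ violates $(*)$, then $n_b-\varepsilon_b\ge2$ and $d_b\ge5$. If in addition $\wS_b(k)=\emptyset$, the fiber is $\mathrm{I}_4$ and again $d_b=8$. So (C) holds.

Now assume $(*)$. A fiber of weight at least three would be unique and would violate $(*)$, so all weights are at most two. A fiber over a $k$-point is then smooth, $\mathrm{I}_1$, $\mathrm{I}_2$ with $\wS_b(k)=\emptyset$, or $\mathrm{II}_2$ with $\varepsilon_b=1$. The corresponding values of $d_b-K_S^2$ are $0,0,2,1$. This proves (2). If $K_S^2=3$, the total weight is odd, so there is a fiber $\mathrm{I}_1$ and no section. This proves (3).
\end{proof}

\subsection{Constructing cylinders}\label{2-3}

By shrinking $Z$, a cylinder in a surface can be made to avoid any finite set of points. Hence cylinders lift along birational morphisms of normal projective surfaces. Also, if a fibration with smooth rational general fibers has a section, then the complement of this section and of finitely many fibers contains a cylinder. Case (a) below is the classical manipulation of chains (cf.\ \cite{Giz71}).

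\begin{lem}\label{chain}
Let $D$ and $D'$ be disjoint reduced divisors over $k$ on a smooth projective geometrically rational surface $V$. Assume one of the following:
\begin{enumerate}
\item[(a)] $D$ is a simple normal crossing chain of curves, each defined over $k$ and isomorphic to $\bP^1_k$, and $D$ supports a divisor of positive self-intersection.
\item[(b)] $D$ consists of two conjugate $s$-curves, $s\ge0$, meeting transversally in one point.
\end{enumerate}
Then $V\setminus(D\cup D')$ contains a cylinder.
\end{lem}
\begin{proof}
(a) The following operations are defined over $k$ and preserve both (a) and $V\setminus D$. Contract $(-1)$-curves in $D$ as long as possible. The resulting chain is not negative definite, so some component $A$ has $A^2\ge0$. Blow up nodes of $D$ on $A$, starting with any $k$-point if $D=A$, until $A^2=0$.

Suppose that $A$ has two neighbors $A_1,A_2$. Blowing up one of the two nodes on $A$ and contracting $A$ replaces $A$ by a new $0$-curve and changes $A_1^2$ by $\pm1$, with either sign available. Arrange $A_1^2=-1$, contract $A_1$, and blow up $A\cap A_2$. Again $A^2=0$, and there are fewer components on one side of $A$. Repeating this, we make $A$ an end of the chain. Then $A$ is a fiber of a $\bP^1$-fibration, its neighbor is a section, and the rest of $D\cup D'$ is vertical.

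(b) Blow up the node, with exceptional curve $E$. The two curves become disjoint, so $s\le1$ by the Hodge index theorem. If $s=1$, they are fibers of a $\bP^1$-fibration over $k$ with section $E$, and $D'$ is vertical. If $s=0$, contract both and apply (a) to the image of $E$.
\end{proof}

\subsection{Weak cylinders}\label{2-4}

\begin{defin}
A {\it weak cylinder} on a normal projective surface $S$ is a birational morphism $u:\bA^1_k\times Z\to S^\circ$, where $Z$ is a smooth affine curve.
\end{defin}

A weak cylinder descends along each step of the MMP of a Du Val surface. After shrinking $Z$, it also lifts to the blow-up of any smooth closed point.

Fix $u$, and let $\overline Z$ be the smooth completion of $Z$. Let $W$ be a smooth projective model dominating $\bP^1_k\times\overline Z$ and all models of $S$ under consideration. Let $C\subset W$ be the strict transform of $\{\infty\}\times\overline Z$, and let $L$ be a general geometric fiber of $W\to\overline Z$. Thus
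\[
L^2=0,\qquad K_W\cdot L=-2,\qquad C\cdot L=1\qquad\text{on }W.
\]
The images of $L$ on other models are nef and have Galois-invariant numerical classes. If $S$ is Du Val, then $-K_S\cdot L\ge2$. The center of $C$ on any model is a $k$-point or a geometrically irreducible curve.

Any prime divisor of $W$ other than $C$ which dominates $\overline Z$ comes from a curve in $\bA^1\times Z$, so its center on $S$ meets $S^\circ$. Hence, {\it on every model dominating $S$, the curve $L$ meets the preimage of the singular locus of $S$ at most in the image of the point $L\cap C$.}

Let $Y\to S$ be a birational morphism from a normal $\bQ$-factorial projective surface which is an isomorphism over $S^\circ$, and let $h:W\to Y$ be the induced morphism. For a $\bQ$-divisor $\Delta$ on $Y$ and a rational number $c>0$, write
\[
K_W+\Delta_W+cL=h^*(K_Y+\Delta+cL).
\]
The {\it coefficient of $C$} for $(Y,\Delta+cL)$ is its coefficient in $\Delta_W$. It is at most one if the pair is log canonical at the center of $C$.

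\begin{lem}\label{NF}
Assume that $\Delta|_{S^\circ}\le0$ and that $c\mult_qL\le1$ at every base point $q\in S^\circ(\kc)$. Then every divisor of $W$ whose center meets $S^\circ$ has non-positive coefficient in $\Delta_W$. If moreover the coefficient of $C$ is at most one, then $(K_Y+\Delta+cL)\cdot L<0$.
\end{lem}
\begin{proof}
Over $S^\circ$, the morphism $h$ is a sequence of blow-ups of points at which the strict transform of $cL$ has multiplicity at most one. This gives the first assertion. The second follows from $(K_Y+\Delta+cL)\cdot L=-2+\Delta_W\cdot L\le-1$.
\end{proof}

\section{Existence of cylinders}\label{3}

\subsection{Conic bundles}

\begin{prop}\label{existconic}
A Mori conic bundle satisfying {\rm (C)} contains a cylinder.
\end{prop}
\begin{proof}
We may assume that there is no section over $k$. Take $b$ as in (C); then $B\simeq\bP^1_k$. Let $\Phi$ be the fiber of $S_b$ over $b$. It suffices to find a cylinder in $S_b\setminus\Phi$.

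If $d_b=8$, then $S_b$ is a form of a Hirzebruch surface without a negative section. Hence $S_b\simeq\bP^1_k\times Z$ for a conic $Z$, and $S_b\setminus\Phi\simeq\bA^1_k\times Z$.

Let $d_b\in\{5,6\}$, so that $\Phi(k)\neq\emptyset$. On the minimal resolution of $S_b$ put $H=-K-F$. Then $H^2=d_b-4>0$, $H\cdot F=2$, and $h^0(H)\ge d_b-2\ge3$ by Riemann--Roch. We claim that $H$ is nef. An irreducible curve $\Gamma$ with $H\cdot\Gamma<0$ is a horizontal fixed component of $|H|$.
\begin{itemize}
\item If $\Gamma\cdot F=2$, then $H-\Gamma$ is vertical and moves. So $(K+\Gamma)\cdot\Gamma=-(F+H-\Gamma)\cdot\Gamma\le-4$, which is impossible.
\item If $\Gamma\cdot F=1$, then $\Gamma^2=H\cdot\Gamma-1\le-2$. There is a conjugate section $\Gamma'\ne\Gamma$, and $(\Gamma-\Gamma')^2\le-4$. But our surface arises from a Hirzebruch surface by at most three blow-ups, at each of which a section has multiplicity $0$ or $1$. So $(\Gamma-\Gamma')^2\ge-3$, a contradiction.
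\end{itemize}
Thus $H$ is nef and big, and $-K_{S_b}=H+F$ is ample.

Let $\varphi:S_b\to T$ contract the second extremal ray. If $T$ is a curve, its fiber $F'$ satisfies $0<H\cdot F'=2-F\cdot F'$. Then $-K\equiv2F+2F'$ and $d_b=8$, a contradiction. So $\varphi$ is birational. Each exceptional curve $\ell$ has $1=-K\cdot\ell\ge F\cdot\ell>0$, whence $(K+\Phi)\cdot\ell=0$. Therefore $\Phi_T=\varphi(\Phi)\subset T^\circ$ satisfies $(K_T+\Phi_T)\cdot\Phi_T=-2$ and $\Phi_T^2>0$. It is either $\bP^1_k$ or a curve as in Lemma \ref{chain}(b). Apply Lemma \ref{chain} on the minimal resolution of $T$.
\end{proof}

\subsection{Del Pezzo surfaces of Picard rank one}\label{3-2}

We use a two-ray game in the spirit of \cite{KM99}. Let $S$ be a Du Val del Pezzo surface with $\rho_k(S)=1$ and let $p$ be a $k$-rational singular point. Consider a sequence $\wS'\to\wS$ of blow-ups of $k$-points over $p$, and a geometrically irreducible curve $E\subset\wS'$ over $p$, defined over $k$, in one of two situations:
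\begin{itemize}
\item $p$ has type $A_n$, the curves of $\wS'$ over $p$ form a chain, and all of them except possibly $E$ have self-intersection at most $-2$.
\item $p$ has type $D_n$ or $E_n$, $\wS'=\wS$, and $E$ is the branching curve.
\end{itemize}
The other curves over $p$ form at most three chains, which we call {\it arms}. Contract all exceptional curves of $\wS'\to S$ other than $E$, and call the result $Y$. The pair $(Y,E)$ is plt, the singular points of $Y$ on $E$ correspond to the arms, and $\rho_k(Y)=2$. Let $R$ be the extremal ray not containing $E$; note that $E\cdot R>0$.

\begin{lem}\label{tworay}
Assume that $(K_Y+E)\cdot R<0$, or that $p$ has type $A_n$ and $-(K_Y+E)$ is nef and big. If $S$ contains no cylinder, then $R$ is contracted by a birational morphism $\varphi:Y\to T$. For $E_T=\varphi(E)$, the pair $(T,E_T)$ is plt, $E\simeq E_T$, and one of the following holds:
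\begin{enumerate}
\item[(i)] $E(k)=\emptyset$ and $E_T\subset T^\circ$.
\item[(ii)] $E_T$ contains exactly two singular points of $T$. They are conjugate and are images of arms.
\end{enumerate}
If $(K_Y+E)\cdot R<0$, the exceptional curve $\Gamma$ of $\varphi$ meets $E$ only in singular points of $Y$.
\end{lem}
\begin{proof}
We have $K_Y\cdot R<0$, so the contraction exists. If it is a fibration, then $(K_Y+E)\cdot F<0$, so $E$ is a section and $Y\setminus E\subset S$ contains a cylinder. Thus $\varphi$ is birational, and
\[
K_Y+E=\varphi^*(K_T+E_T)+\gamma\Gamma,\qquad\gamma\ge0 .
\]
It follows that $(T,E_T)$ is plt, $E\simeq E_T$, and $\Diff_E=\Diff_{E_T}+\gamma\Gamma|_E$. This proves the last assertion, and shows that every singular point of $T$ on $E_T$ is the image of an arm.

If there are three arms, then $\gamma>0$ and $Y$ is Du Val. By Lemma \ref{contract} at least one arm is mapped to a smooth point. So in all cases $E_T$ contains at most two singular points. If (ii) fails, they are $k$-rational. If (i) fails as well, then $E_T\simeq\bP^1_k$. Since $E_T^2>0$, Lemma \ref{chain}(a) on the minimal resolution of $T$ gives a cylinder in $T^\circ\setminus E_T$, and hence in $S$.
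\end{proof}

In characteristic zero the next statement is contained in Theorem \ref{known}. We give a proof valid over $k$.

\begin{prop}\label{existdP}
Let $S$ be a singular Du Val del Pezzo surface of degree $d$ with $\rho_k(S)=1$. If $d\ge5$, or if $d=4$ and $(*)$ fails, then $S$ contains a cylinder.
\end{prop}
\begin{proof}
We first check that the singular points are $k$-rational if $d\ge5$. The root system in $K_{\wS}^\perp$ is $A_4$, $A_2+A_1$ or $A_1$, so two conjugate singular points would form a configuration $2A_1$. In $A_2+A_1$ no automorphism exchanges two orthogonal roots. For $A_4$ the Galois group acts through the Weyl group $\mathfrak S_5$. If it permutes the roots $e_1-e_2$ and $e_3-e_4$, then it fixes their orthogonal vector $e_1+e_2+e_3+e_4-4e_5$, contrary to $\rho_k(S)=1$.

Thus there is a $k$-rational singular point $p$, which is not a pointless $A_1$ if $d=4$. Choose $E$ to be the branching curve for $D_n$ and $E_n$, the middle curve for $A_n$ with $n$ odd, and the blow-up of the middle node for $A_n$ with $n$ even. With $\sigma:Y\to S$ as above,
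\[
H:=-(K_Y+E)=-\sigma^*K_S-\alpha E,
\]
where $\alpha=2$ in the last case and $\alpha=1$ otherwise.

The pullback of a general hyperplane section through $p$ contains the fundamental cycle. So it vanishes along $E$ to order at least $\alpha$, and to order greater than $\alpha$ for $D_n$ and $E_n$. Since these sections move, $H\cdot R\ge0$, with strict inequality for $D_n$ and $E_n$. Also $H\cdot E>0$, so $H$ is nef. Finally, $H^2=d-\frac4{n+1}$ for $A_n$, and $H^2\ge d-\frac12$ for $D_n$ and $E_n$.

Suppose that $S$ contains no cylinder, and apply Lemma \ref{tworay}. Put $H_T=-(K_T+E_T)$. As $\rho_k(T)=1$,
\[
H^2\le H_T^2=(H_T\cdot E_T)^2/E_T^2 .
\]
In case (i), $H_T\cdot E_T=2$ and $E_T^2$ is a positive even integer. In case (ii), let $\mu\ge2$ be the common value of $\mu_y$ at the two points; then $H_T\cdot E_T=2/\mu$ and $E_T^2\ge1/\mu$. In both cases $H^2\le2$. Hence $d=4$ and $p$ has type $A_1$. There are then no arms, so (i) holds and $p$ is pointless, a contradiction.
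\end{proof}

\subsection{Degree $5$ or higher}

We quote two results on smooth projective surfaces over a perfect field. A del Pezzo surface of Picard rank one and degree at least five with a $k$-point contains a cylinder (\cite{DK18}, \cite[Theorem 1.3]{Saw23}). Containing a cylinder is a birational invariant (\cite[Corollary 1.8]{Saw23}).

\begin{prop}\label{five}
Let $S$ be a Du Val Mori fiber space of degree at least five with a weak cylinder. Then $S$ contains a cylinder, and it satisfies {\rm (C)} if it is a conic bundle.
\end{prop}
\begin{proof}
If $S$ is singular, use Lemma \ref{high}(1) and Propositions \ref{existconic} and \ref{existdP}. If $S$ is smooth, it is birational to $\bP^1_k\times\overline Z$ and so contains a cylinder. It remains to check (C) for a smooth conic bundle $\pi:S\to B$. This is immediate if $S(k)\ne\emptyset$.

Otherwise the pencil of a cylinder $\bA^1_k\times Z\subset S$ has no base point, since its only possible base point is $k$-rational. It therefore defines a Mori conic bundle $S\to\overline Z$ with a section, hence without singular fibers. If this is $\pi$, we are done. If not, $S\simeq B\times\overline Z$ and the conic $B$ has a point over $k(Z)$. By Witt's theorem on conics, $B\simeq\bP^1_k$ or $B\simeq\overline Z$. In the first case $d_b=8$ for all $b\in B(k)$, and in the second case $\pi$ has a section.
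\end{proof}

\section{Untwisting in the smooth locus}\label{4}

Let $\cB$ be the class of Du Val Mori fiber spaces of the following three kinds:
\begin{enumerate}
\item[(B1)] Mori conic bundles of degree at most four which do not satisfy (C).
\item[(B2)] Del Pezzo surfaces of Picard rank one and degree four which satisfy $(*)$.
\item[(B3)] Del Pezzo surfaces of Picard rank one and degree at most three without a cylinder.
\end{enumerate}
This section and the next prove the following.

\begin{thm}\label{key}
No member of $\cB$ has a weak cylinder.
\end{thm}

Suppose the contrary. For $S\in\cB$ with a weak cylinder, define $a$ and $\beta$ by
\[
L\equiv-aK_S\ \text{ in (B2), (B3)},\qquad L\equiv a(-K_S+\beta F)\ \text{ in (B1)}.
\]
In (B1) we have $2a=L\cdot F>0$, since otherwise $C$ would give a section; in particular $B$ has genus zero. In all cases $a\in\frac1{12}\bZ_{>0}$ and $-K_S\cdot L\in\bZ_{>0}$. We choose the Mori fiber space and the weak cylinder so that $(a,-K_S\cdot L)$ is lexicographically minimal, and put
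\[
\Lambda:=\tfrac1aL .
\]

\begin{lem}\label{canonical}
At every base point $q\in S^\circ(\kc)$ we have $\mult_q\Lambda\le1$.
\end{lem}
\begin{proof}
Suppose $m:=\mult_qL>a$. Let $\sigma:Y\to S$ be the blow-up of the $r$ conjugates of $q$, with exceptional divisor $E$.

In case (B1), the point $q$ lies on a smooth fiber by \eqref{half}, and no two of its conjugates lie on the same fiber. Contract the strict transforms of these $r$ fibers. The resulting Mori conic bundle has the same generic fiber and the same singular fibers. If a modified fiber lies over a $k$-point, it has a $k$-point both before and after the modification. Hence (C) still fails. The number $a$ is unchanged, and $-K\cdot L$ decreases by $2r(m-a)$. This contradicts minimality.

In cases (B2) and (B3), $L\equiv-aK_Y-(m-a)E$ on $Y$. The class
\[
-K_Y\equiv\tfrac1mL+\big(1-\tfrac am\big)\sigma^*(-K_S)
\]
is ample, being a positive combination of two non-proportional nef classes in Picard rank two. If $K_Y^2\le2$, then $\iota(E)\ne E$ by \eqref{involution}. Composing the weak cylinder with $\sigma\iota\sigma^{-1}$ replaces the class of $L$ on $S$ by $-aK_S-(m-a)\sigma_*\iota(E)$. This decreases $a$.

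Otherwise $S$ is in (B2), $r=1$, and $Y$ is a cubic surface containing the line $E$ in its smooth locus. The residual conics, of class $F=-K_Y-E$, make $Y$ a Mori conic bundle. It is in (B1) by Lemma \ref{high}(3), and $\frac12L\cdot F=2a-m<a$. This is again a contradiction.
\end{proof}

\begin{lem}\label{beta}
In case {\rm (B1)} we have $\beta\ge0$.
\end{lem}
\begin{proof}
Suppose $\beta<0$. Then $-K_S\equiv\Lambda-\beta F$ is ample. In each degree we decrease $a$.

{\it Degree at most two.} By \eqref{involution}, $F\cdot\iota^*F>0$. Composing the weak cylinder with $\iota$ replaces $a$ by $a(1+\frac\beta2F\cdot\iota^*F)<a$.

{\it Degree three.} The line $E\sim-K_S-F$ residual to a general fiber is a smooth Cartier divisor, so it lies in $S^\circ$. It is a $(-1)$-curve and is defined over $k$. By Lemma \ref{high}(3), its contraction is a surface $T$ in (B2). Since $K_T+\Lambda\equiv\beta F$ on $T$, the number $a$ decreases.

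{\it Degree four.} Put $F'=-K_S-F$, so that $F'^2=0$ and $F\cdot F'=-K_S\cdot F'=2$. By Riemann--Roch $h^0(F')\ge2$. Lines on $S$ do not move, so $|F'|$ has no fixed part. Thus $F'$ is the fiber of a second Mori conic bundle $\pi'$, and $\frac12L\cdot F'=a(1+\beta)<a$. It remains to show that $\pi'$ is in (B1), for which we use Lemma \ref{high}(2).

Condition $(*)$ holds. A fiber of $\pi'$ of type $\mathrm{II}$ over a $k$-point would be supported on a section of $\pi$, so there is none. Suppose that $\pi'$ has a section $\Sigma$. Then $\pi'$ has no fiber $\mathrm{I}_1$, and by $(*)$ it has exactly two singular fibers, both of weight two. On $\wS$ the curve $\Sigma$ meets exactly two $(-2)$-curves $M_1,M_2$, one in each of these fibers. Since $\pi$ has no section, $\Sigma\cdot F=2j$ is even, and $\Sigma\equiv\frac12F+jF'$ on $S$. So on $\wS_{\kc}$ we have the integral Galois-invariant class
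\[
G:=\Sigma-jF'\equiv\tfrac12(F-M_1-M_2),\qquad G^2=K_{\wS}\cdot G=-1,\qquad G\cdot F=0 .
\]
By Riemann--Roch $G$ is effective. Being $\pi$-vertical of anticanonical degree one, it has a unique effective representative, and this contains a unique $(-1)$-curve. That curve is defined over $k$. Hence $\pi$ has a fiber of type $\mathrm{II}$ over a $k$-point, contrary to Lemma \ref{high}(2).
\end{proof}

We now have $(K_S+\Lambda)\cdot L\ge0$ in all cases. Lemmas \ref{NF} and \ref{canonical} give:
\begin{equation}\label{center}
\begin{gathered}
\text{the coefficient of $C$ for $(S,\Lambda)$ is greater than one,}\\
\text{and the center of $C$ on $S$ is a $k$-rational singular point $p$.}
\end{gathered}
\end{equation}

\section{The base point at a singular point}\label{5}

We keep the minimal choice made in \S\ref{4} and derive a contradiction from \eqref{center}.

\subsection{Conic bundles}\label{5-1}

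Assume (B1), and put $b=\pi(p)\in B(k)$.

Suppose first that $\wS_b(k)=\emptyset$. Then the fiber is $\mathrm{I}_n$ with $n$ even, and $C$ is its middle curve. On $\wS$, the curve $L$ meets $C$ once, misses the other $(-2)$-curves, and has equal intersections with the two ends. So $L\cdot F$ is odd. On the other hand, $L$ misses the singular points in all other fibers, so any other singular fiber would make $L\cdot F$ even by \eqref{half}. Hence there is none, and $d_b=8$, a contradiction.

Thus $\wS_b(k)\ne\emptyset$. As (C) fails, we get
\[
d_b\le4 .
\]

\begin{lem}\label{bound}
Let $T\to B$ be a Mori conic bundle birational to $S$ over $B$, and write $K_T+\Lambda\equiv\beta_TF$.
\begin{enumerate}
\item If $K_T^2\le3$, then $\beta_T\ge-\frac12$.
\item If $K_T^2\le4$ and $\Lambda$ has multiplicity $m\le1$ at a fixed smooth point $y$ of $T_{\kc}$, then $2(1+\beta_T)\ge m$.
\end{enumerate}
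\end{lem}
\begin{proof}
We have $0\le\Lambda^2=K_T^2+4\beta_T$, which gives (1) for $K_T^2\le2$. Moreover
\[
h^0(-K_T-F)\ge K_T^2-2,\qquad\Lambda\cdot(-K_T-F)=K_T^2-2+2\beta_T .
\]
This gives (1) for $K_T^2=3$. For $K_T^2=4$, assertion (2) follows by taking a member of $|-K_T-F|$ through $y$. For $K_T^2\le3$ it follows from (1).
\end{proof}

Let $V$ be the blow-up of the middle node of $\wS_b$ if the fiber is $\mathrm{I}_n$ with $n$ odd, and denote the new curve by $N_1$. Otherwise let $V=\wS$. Since $L$ meets no singular point other than $p$, we can write
\begin{equation}\label{kappa}
K_V+\Lambda\equiv\sum_A\kappa(A)A,
\end{equation}
where $A$ runs over the components of the fiber over $b$. By Lemma \ref{beta}, $\kappa(A)\ge0$ if $A$ is not exceptional over $S$. Among the exceptional components, $L$ meets only those containing the center $x$ of $C$ on $V$.

We shall find a boundary $\Delta$, exceptional over $S$, and $0<\theta\le1$ such that $(V,\Delta+\theta\Lambda)$ is log canonical at $x$ and
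\[
(K_V+\Delta+\theta\Lambda)\cdot\Lambda\ge0 .
\]
This contradicts Lemma \ref{NF}. Log canonicity will be clear if $x$ is a curve, and will follow from \eqref{inversion} if $x$ is a point. As $x$ is Galois-invariant, there are two cases.

\smallskip
{\it Case 1: the fiber is $\mathrm{I}_n$ with $n$ odd, or it is $\mathrm{II}_n$ and $x\not\subset R_1\cup R_2$.}
Contract all components over $b$ other than $N_1$, and the $(-2)$-curves in other fibers. We obtain a Mori conic bundle $T$ with a fiber $\mathrm{II}_2$ over $b$, of degree $d_b+\varepsilon_b-2\le3$. Hence $\kappa(N_1)=2\beta_T\ge-1$.

For $\mathrm{I}_n$, the only component containing $x$ is $N_1$, and $\Lambda\cdot N_1\le1$ because $N_1$ has multiplicity two. So $\Delta=N_1$ and $\theta=1$ work.

For $\mathrm{II}_n$, let $j$ be the least index with $x\subset N_j$, and put $\lambda=\Lambda\cdot N_j$. We have $\sum_l\Lambda\cdot N_l=1$. The curve $N_{i+1}$ is created by blowing up a point of $N_i$ on no other component, at which $\Lambda$ has multiplicity $\sum_{l>i}\Lambda\cdot N_l$. Therefore
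\[
\kappa(N_{i+1})=\kappa(N_i)+1-\sum_{l>i}\Lambda\cdot N_l .
\]
It follows that $\kappa(N_j)=\kappa(N_1)\ge-1$ and $\kappa(N_{j+1})\ge\lambda-1$. Take $\theta=1$. Take $\Delta=N_j+(1-\lambda)N_{j+1}$ if $x=N_j\cap N_{j+1}$ and $N_{j+1}$ is a $(-2)$-curve, and $\Delta=N_j$ otherwise. After adding $\Delta$ to \eqref{kappa}, every component met by $L$ has a non-negative coefficient, as required.

\smallskip
{\it Case 2: $x$ lies on a $(-2)$-curve $M$ of multiplicity one defined over $k$.}
Here $M$ is the middle curve of $\mathrm{I}_n$ with $n$ even, or, say, the curve $R_1$ of $\mathrm{II}_n$. Choose $S_b$ so that its fiber over $b$ is the image of $M$. Put $\kappa=\kappa(M)$; then $K+\Lambda\equiv\kappa F$ on $S_b$.

Near this fiber, $V\to S_b$ is a sequence of $n$ blow-ups. Let $m_1,\dots,m_n$ be the multiplicities of $\Lambda$ at their centers. Exactly two centers lie on $M$, and they have the same multiplicity $m$: for $\mathrm{I}_n$ they are conjugate, and for $\mathrm{II}_n$ this follows from $\Lambda\cdot R_2=0$. All $m_i$ are at most $m$. We have
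\[
\lambda:=\Lambda\cdot M=2-2m>0,\qquad 2(1+\kappa)\ge m,
\]
the second inequality by Lemma \ref{bound}(2).

Suppose $\lambda\le1$, and take $\theta=1$. If $x$ lies on no other $(-2)$-curve, then $\Delta=M$ works because $1+\kappa\ge0$. Otherwise the fiber is $\mathrm{II}_n$ with $n\ge3$ and $x=M\cap N_1$. Take $\Delta=M+(1-\lambda)N_1$. Since $\kappa(N_1)=2\kappa+2(1-m)=2\kappa+\lambda$, we obtain
\[
(K_V+\Delta+\Lambda)\cdot\Lambda\ge(1+\kappa)\lambda+(1+2\kappa)\lambda',\qquad\lambda':=\Lambda\cdot N_1\in[0,m].
\]
The right-hand side is affine in $\lambda'$. It is non-negative at $\lambda'=0$, and equals $2(1+\kappa)-m\ge0$ at $\lambda'=m$.

Suppose $\lambda>1$, and take $\Delta=M$ and $\theta=1/\lambda$. We have $K_V\cdot\Lambda=-d_b-2\kappa+\sum m_i$ and $\Lambda^2=d_b+4\kappa-\sum m_i^2$. Using $d_b\le4$ and $m_i<\lambda$, we get
\begin{align*}
\lambda\,(K_V+M+\theta\Lambda)\cdot\Lambda
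&=\lambda^2-d_b(\lambda-1)+2\kappa(2-\lambda)+\sum_im_i(\lambda-m_i)\\
&\ge4m^2+4\kappa m+2m(2-3m)\\
&=2m\big(2(1+\kappa)-m\big)\ge0 .
\end{align*}
This excludes (B1).

\subsection{Del Pezzo surfaces of Picard rank one}\label{5-2}

Assume (B2) or (B3), and put $d=K_S^2$. Here $K_S+\Lambda\equiv0$.

\smallskip
{\it Step 1: $p$ is not pointless.}
Suppose that it is. The middle node of a chain of even length is a $k$-point, and the branching curve of $D_n$ or $E_n$ carries a divisor of degree three. So $p$ has type $A_n$ with $n$ odd, and $C$ is the middle curve. On $\wS$, the curve $L$ meets $C$ once and meets no other $(-2)$-curve, whence $L^2=a^2d-\frac{n+1}4$.

Let $m_i$ be the multiplicities of $L$ at its base points on $\wS$, including infinitely near ones. These lie over $S^\circ$, so $1\le m_i\le a$. We have
\[
ad=2+\sum m_i,\qquad a^2d-\frac{n+1}4=\sum m_i^2\le a(ad-2).
\]
Thus $8a\le n+1$, and $(n+1)d\ge16+8\sum m_i$. In (B2) we have $n=1$ and $d=4$, which is impossible. In (B3) we have $(n+1)d\le(10-d)d\le21$, so there are no base points. Then $\wS\to\overline Z$ is a fibration with section $C$, and all other $(-2)$-curves are vertical. This gives a cylinder in $S$, a contradiction.

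In particular $S$ is in (B3), so it contains no cylinder.

\smallskip
{\it Step 2: choice of an extraction.}
If $p$ has type $D_n$ or $E_n$, let $E$ be the branching curve of $\wS'=\wS$.

If $p$ has type $A_n$, start from $\wS$ and blow up the center of $C$ as long as it is a point and the curves over $p$ still form a chain after the blow-up. This stops at a surface $\wS'$ on which the center is either a component $E=C$, or a point lying on a single component $E$ which is not an end of the chain. If any blow-up was made, $E$ is the last exceptional curve.

In all cases we are in the situation of \S\ref{3-2}. Moreover $E(k)\ne\emptyset$. This is clear for a branching curve or if a blow-up was made. Otherwise either the nodes on $E$ are $k$-points, or $E$ is the middle curve and contains the $k$-point provided by Step 1.

On the resulting surface $Y$, write $K_Y+eE+\Lambda$ for the pullback of $K_S+\Lambda$. We claim that $e>1$. If $E=C$, this is \eqref{center}. Otherwise the center of $C$ is a point $y\in E$. If $e\le1$, then
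\[
\Lambda\cdot E=-(K_Y+E)\cdot E+(1-e)E^2\le2-\deg\Diff_E\le1/\mu_y ,
\]
because $E$ contains at least two singular points of $Y$ other than $y$. By \eqref{inversion}, $(Y,E+\Lambda)$ is log canonical at $y$, contrary to \eqref{center}. The claim follows.

Consequently $(K_Y+E)\cdot R=-(e-1)E\cdot R-\Lambda\cdot R<0$. Lemma \ref{tworay} gives a contraction $\varphi:Y\to T$ of a curve $\Gamma$, and alternative (ii) holds. Let $\mu\ge2$ be the common value of $\mu_y$ at the two singular points on $E_T$.

\smallskip
{\it Step 3: $T$ is Du Val.}
This is clear if $\wS'=\wS$. Otherwise $p$ has type $A_n$, and, since the two arms are conjugate, $n\ge2$ and the Galois action reverses the original chain. For $n$ odd, Step 2 makes no blow-up. For $n$ even, it blows up the middle node and then stops. So each arm consists of one $(-3)$-curve and some $(-2)$-curves.

The components of $\Gamma$ are $K_Y$-negative, so they are $(-1)$-curves on the minimal resolution $\wS'$ of $Y$. The curve $\Gamma$ meets $E$, and does so only at the two conjugate points given by the arms; hence it passes through both. These points have distinct images in $T$. Lemma \ref{contract} now shows that $T$ is Du Val.

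\smallskip
{\it Step 4: the contradiction.}
Since $K_T+eE_T+\Lambda\equiv0$, the surface $T$ is a del Pezzo surface of Picard rank one. Consider the positive integers
\[
j=-K_T\cdot E_T,\qquad i=K_T\cdot(K_T+E_T)=K_T^2-j .
\]
Adjunction gives $\frac2\mu=-(K_T+E_T)\cdot E_T=\frac{ij}{i+j}$, that is, $\mu=\frac2i+\frac2j$. As $\mu$ is an integer and $\mu\ge2$, this forces $i\in\{1,2\}$.

Define $c$ by $K_T+E_T+cL\equiv0$. Then $c>1/a$ because $e>1$, and $-K_T\cdot cL=i$. For $i\in\{1,2\}$ we have
\[
h^0(-K_T)=i+j+1>\tfrac12i(i+1).
\]
Hence, for every base point $q\in S^\circ(\kc)\subset Y(\kc)$, some member of $|\varphi^*(-K_T)|$ has multiplicity at least $i$ at $q$. Intersecting it with $cL$ yields $c\mult_qL\le1$.

Write $\varphi^*(K_T+E_T+cL)=K_Y+E-\gamma'\Gamma+cL$. Pushing forward to $S$ gives $(c-1/a)L\equiv\gamma'\Gamma$, so $\gamma'>0$. The center of $C$ on $T$ is either $E_T$ or a $k$-point of $E_T$, and such a point is smooth on $T$ by (ii). Since $cL\cdot E_T=2/\mu\le1$, the coefficient of $C$ is at most one by \eqref{inversion}. Lemma \ref{NF} with $\Delta=E-\gamma'\Gamma$ now gives $(K_T+E_T+cL)\cdot L<0$, contrary to the choice of $c$.

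This completes the proof of Theorem \ref{key}. \qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main2}]
Condition (C) is sufficient by Proposition \ref{existconic}. It is necessary by Proposition \ref{five} in degree at least five, and by Theorem \ref{key} in degree at most four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The implications $(4)\Rightarrow(3)\Rightarrow(1)\Rightarrow(2)$ are clear. Assume (2), and let $T$ be the output of any MMP. It is a Du Val surface with a weak cylinder. Since $K_T\cdot L<0$, it is a Mori fiber space. If $K_T^2\ge5$, apply Proposition \ref{five}. If $K_T^2\le4$, then $T\notin\cB$ by Theorem \ref{key}. So $T$ contains a cylinder by Proposition \ref{existconic}, Proposition \ref{existdP}, or the definition of (B3).
\end{proof}

Corollary \ref{cor1} follows from these theorems, Theorem \ref{known} and \cite[Lemma 3]{DK18}.

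\begin{proof}[Proof of Corollary \ref{cor2}]
Both varieties have canonical singularities. By \cite[Theorem IV.5.2]{Kol96}, \cite{HM07} and \cite{GHS03}, their maximal rationally connected fibrations restrict to proper morphisms from dense open subsets onto a common non-uniruled base. After shrinking $Z$, any cylinder is vertical for these fibrations. It therefore suffices to compare the generic fibers $S$ and $S'$. In dimension at most one they are isomorphic.

In dimension two they are Du Val surfaces. The map $S\dashrightarrow S'$ extracts no divisor, so it is a morphism, and all its exceptional curves have positive discrepancy over $S'$. By the negativity lemma, the MMP for $S$ over $S'$ ends with $S'$. Now apply Theorem \ref{main1}.
\end{proof}

\section{Examples}\label{6}

\begin{eg}
Let $r,s$ be odd positive integers. The real surface $x^2+y^2=t^r(1-t)^s$ compactifies to a Mori conic bundle $S\to\bP^1_{\bR}$ with two singular fibers, of types $\mathrm{I}_r$ and $\mathrm{I}_s$. It is rational over $\bR$, has no section, and has degree $8-r-s$. Here $d_0=7-s$ and $d_1=7-r$. By Theorem \ref{main2}, $S$ contains a cylinder if and only if $\min\{r,s\}=1$. By Theorem \ref{main1}, the answer is the same after any number of blow-ups of smooth points.
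\end{eg}

\begin{eg}\label{counter}
Let $V$ be the blow-up of the real quadric $x^2+y^2+z^2=w^2$ at the points $[1:\pm i:0:0]$, where $i=\sqrt{-1}$. Then $K_V^2=6$ and $\rho_{\bR}(V)=2$. The function $t=z/w$ defines a conic bundle with two fibers $\mathrm{I}_1$, over $t=\pm1$. The exceptional curves $\Sigma,\overline\Sigma$ are conjugate sections. Let $\Phi$ be the smooth fiber over $t=i$.

For $P\in\Phi(\bC)$, blow up $P$, with exceptional curve $R$. Then blow up $R\cap\Phi$, with exceptional curve $N$, and then $N\cap\Phi$, with exceptional curve $G$. Perform the conjugate blow-ups over $t=-i$, and call the resulting real surface $\wS_P$. Its fiber over $t=i$ is the chain $R,N,G,\Phi$, with self-intersections $-2,-2,-1,-3$.

Let $S_P$ be obtained by contracting $R$, $\Phi$ and their conjugates. It has two points $A_1$ and two points $\frac13(1,1)$, none of them real. We compare the two choices
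\[
P_0=\Phi\cap\Sigma,\qquad P_1=[2:i\sqrt2:i:1].
\]
\end{eg}

\begin{proof}[Proof of Theorem \ref{main3}]
We show that $S=S_{P_0}$ has the required properties.

{\it The surface $S_{P_1}$ contains a cylinder.}
The plane $2x-i\sqrt2\,y+2iz-4w=0$ cuts out on the quadric a smooth conic $D$ avoiding $[1:\pm i:0:0]$. It meets $\Phi$ transversally in $P_1$ and one other point, and it is tangent to $\overline\Phi$ at $\overline{P_1}$. On $\wS_{P_1}$ we therefore have
\[
D^2=-1,\qquad D\cdot R=D\cdot\Phi=1,\qquad D\cdot\overline R=D\cdot\overline\Phi=D\cdot\overline D=0 .
\]
Contract $D$, $R$, $\Phi$ in this order, together with their conjugates. This gives a birational morphism from $S_{P_1}$ to a smooth projective surface which is rational over $\bR$. That surface contains a cylinder by \cite[Corollary 1.8]{Saw23}, hence so does $S_{P_1}$.

{\it A blow-up of $S$ contains a cylinder.}
Over the $t$-line, $V$ is defined by the quadratic form $q_t=x^2+y^2+(t^2-1)w^2$. Let $v_0,v_1\in\bC^3$ represent $P_0,P_1$, and choose $v(t)\in\bR[t]^3$ with $v(i)=v_0-v_1$. The points are distinct points of a smooth conic, so $q_i(v(i))\ne0$. The reflection in $v(t)$ is a real birational involution of $V$ over $\bP^1$. It is biregular near $\Phi\cup\overline\Phi$ and exchanges $P_0$ and $P_1$.

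It lifts to a birational map $S\dashrightarrow S_{P_1}$ which is an isomorphism near all singular points. Resolving this map by blow-ups of smooth points, we obtain a surface dominating $S_{P_1}$, which therefore contains a cylinder.

{\it The surface $S$ contains no cylinder.}
Suppose that it does, and take $L$ and $C$ as in \S\ref{2-4}. As no singular point is real, $L$ misses $R$, $\Phi$ and their conjugates on $\wS_{P_0}$. On $V$ write $L\equiv-aK_V+hF$. By \eqref{half}, $a$ is an integer, and $a\ge1$ because there is no real section.

From $L\cdot R=L\cdot\Phi=0$ and $L\cdot N\ge0$, the multiplicities of $L$ at the three points blown up over $t=i$ are $\nu,\nu,m$, with
\[
2a=2\nu+m,\qquad0\le m\le\nu .
\]
Since $P_0\in\Sigma$, we also have $0\le L\cdot\Sigma=a+h-\nu$. On $\wS_{P_0}$,
\[
L^2=6a^2+4ah-4\nu^2-2m^2,\qquad-K\cdot L=2a+2h .
\]
Consequently
\begin{align*}
L^2+aK\cdot L&\ge2a^2+2a\nu-4\nu^2-2m^2=\tfrac32m(2\nu-m)\ge0,\\
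L^2+2aK\cdot L&=-2a^2+m(4\nu-m)\ge-2a^2 .
\end{align*}

The base points of the pencil on $\wS_{P_0}$ form a possibly empty sequence of infinitely near points. Let $m_1\ge\dots\ge m_s$ be their multiplicities. Only the last exceptional curve, which is $C$, is horizontal, and $m_s=1$. From $L^2=\sum m_l^2$ and $-K\cdot L=2+\sum m_l$ we obtain
\begin{equation}\label{last}
\sum_lm_l(m_l-a)\ge2a,\qquad\sum_lm_l(2a-m_l)\le2a^2-4a .
\end{equation}
By the first inequality, there is a last index $j$ with $m_j>a$, and $j<s$. All $m_l$ are at most $L\cdot F=2a$. The strict transform of the $j$-th exceptional curve is disjoint from $L$, so $m_j\le\sum_{l>j}m_l$. Therefore
\[
\sum_lm_l(2a-m_l)\ge m_j(2a-m_j)+am_j=2a^2+(m_j-a)(2a-m_j)\ge2a^2 .
\]
This contradicts the second inequality in \eqref{last}.
\end{proof}

Thus both implications $(2)\Rightarrow(1)$ and $(1)\Rightarrow(4)$ of Theorem \ref{main1} fail for log terminal surfaces.

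\end{document}
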